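\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\integer}{\mathbb{Z}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\hGG}{\widehat{\mathcal{G}}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title[Morita duality for multiplicative gerbes]{Morita duality for Pontrjagin dual multiplicative gerbes}
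\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The main theorem of Blanco, Uribe and Waldorf on fibrewise Pontrjagin dual multiplicative gerbes asserts that their 2-categories of transitive representations are equivalent. We show that this is false as stated, already over $\integer/4$. We then give a short proof of a sharp correction: their contravariant functor is an anti-equivalence on all transitive representations on which it is not empty. The proof reduces to the identity $H^{\perp\perp}=H$ for closed subgroups of a locally compact abelian group. Their theorems on the double dual and on the centers follow with no restriction.
\end{abstract}

\maketitle

\section*{Introduction}

A multiplicative gerbe is a $U(1)$-gerbe over a group, together with a coherent lift of the group law \cite{CJMSW}. It can act on other gerbes, and these actions form a 2-category of representations. One would like to know how the representations of multiplicative gerbes over different groups can be related.

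Over a finite group, a multiplicative gerbe has a linear counterpart, a pointed fusion category. Its module categories were classified by Ostrik \cite{Ost}. Naidu \cite{Nai} and Uribe \cite{Uri} showed that Morita equivalences between such categories come from replacing a normal abelian subgroup by its group of characters.

Blanco, Uribe and Waldorf \cite{BUW} extended this construction to topological groups. They start from a multiplicative gerbe $\GG=\langle G,\alpha\rangle$, a central extension $S\to G\to K$ and a suitable representation $\FF=(K,\beta)$. The endomorphisms of $\FF$ form a multiplicative gerbe $\hGG$ over an extension $\widehat S\to\widehat G\to K$, the \emph{fibrewise Pontrjagin dual}. Their main theorem \cite[Thm.~6.3]{BUW} states that the 2-categories $\Rep^+_{\GG^{op}}$ and $\Rep^+_{\hGG}$ of transitive right and left representations are equivalent, and the proposed equivalence is
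$$\MM\longmapsto \MM^\vee:=\Hom_\GG(\MM,\FF).$$
All our references to \cite{BUW} are to the arXiv version.

We do not prove that statement, because it is false. The groupoid $\MM^\vee$ may be empty, and no other functor repairs this. For the trivial multiplicative gerbes over $\integer/4$ and $\integer^2$, the two 2-categories are neither equivalent nor anti-equivalent (Theorem \ref{counterexamples}). We have not found this observation in the literature.

What we prove is that emptiness is the only obstruction. The functor $\MM\mapsto\MM^\vee$ is an anti-equivalence between the transitive representations, on the two sides, which admit a morphism to $\FF$ (Theorem \ref{duality}). This holds for every dual pair, and the domain cannot be enlarged. In the terminology of ring theory \cite[\S\S 23--24]{AF}, it is a Morita \emph{duality}. The double dual theorem and the equivalence of centers \cite[Thms.~6.2, 6.4]{BUW} follow in a few lines each.

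The proof rests on one computation. The two actions on $\FF$ commute, and their commutator is the canonical pairing of $\widehat S$ with $S$. It follows that if $\MM$ has stabilizer $H\subset S$, then $\MM^\vee$ has stabilizer $H^\perp\subset\widehat S$. The situation is symmetric, so $\MM^{\vee\vee}$ has stabilizer $H^{\perp\perp}=H$ and is equivalent to $\MM$. In contrast with \cite{BUW}, the argument needs no spectral sequence, no formula for the dual cocycle, no strictification and no separate analysis of the double dual. We use the definitions of \cite{BUW} but none of its results.

Several ingredients come from the finite case. The commutator pairing is the one that detects invertible bimodule categories over pointed fusion categories. That criterion is due to Davydov \cite{Dav}, see Nikshych and Riepel \cite[Lem.~5.1, Prop.~5.2]{NR}, and to Galindo and Plavnik \cite[\S 7]{GP} for general associators. Lemma \ref{reciprocity} is a form of Frobenius reciprocity, and Proposition \ref{dual} is the topological version of one half of \cite[Thm.~3.4]{Nai}, compare \cite[Thm.~5.1]{BUW}. The passage from the double dual to the centers is the standard one \cite[\S 5]{ENO}, which \cite{BUW} also use.

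In \S\ref{section representations} we fix the language and describe the morphisms out of a homogeneous representation. In \S\ref{section pontrjagin} we construct the pairing and the dual. The counterexamples are in \S\ref{section counterexamples}, and the duality theorem with its consequences is in \S\ref{section morita}. Appendix A proves a lemma on families of central extensions, and Appendix B translates between cochains and stacks.

\section{Multiplicative gerbes and their representations}\label{section representations}

\subsection{Spaces and groups}
Gerbes in \cite[\S 2.1]{BUW} live over locally compact paracompact spaces. We use the word \emph{space} in this sense, and all spaces and groups are Hausdorff.

An abelian group is \emph{elementary} if it is the product of $\real^a\times U(1)^b\times\integer^c$ with a finite group. The group $S$ of \cite{BUW} is elementary. Indeed, both $S$ and $\widehat S=\Hom(S,U(1))$ serve there as coefficients of Segal-Mitchison cohomology, and coefficients are required to be locally contractible. Both are therefore Lie groups \cite{HN}, and an abelian Lie group whose dual is a Lie group is elementary.

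We use the following part of classical Pontrjagin duality \cite{Mor}. Let $S$ be elementary and let $H\subset S$ be a closed subgroup with annihilator $H^\perp\subset\widehat S$. Then $\widehat S$ is elementary, its dual is $S$, and $H^{\perp\perp}=H$. The maps
\begin{equation}\label{sections}
S\to S/H\qquad\text{and}\qquad \widehat S\to\widehat S/H^\perp\cong\widehat H
\end{equation}
are quotient maps of Lie groups, so they have local sections.

\subsection{Gerbes}
We work with stacks on locally compact Hausdorff spaces, with open covers. A \emph{point} of a stack is an object over some test space $U$, and \emph{locally} means on the members of an open cover of $U$. A \emph{global point} is an object over the one-point space. We write $|\MM|$ for the sheaf of isomorphism classes of a stack $\MM$, and $|m|$ for the class of a point $m$.

A \emph{gerbe} is a stack $\MM$ in which the automorphisms of every point are identified with the continuous $U(1)$-valued functions, compatibly with isomorphisms and pullbacks. We call these automorphisms \emph{scalars}, and we say that $\MM$ lies over $|\MM|$. Morphisms of gerbes are the identity on scalars. The isomorphisms between two points of the same class form a $U(1)$-torsor. Consequently,
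\begin{equation}\label{criterion}
\text{a morphism $\MM\to\NN$ is an equivalence if $|\MM|\to|\NN|$ is an isomorphism.}
\end{equation}

\subsection{Representations}
A \emph{multiplicative gerbe} $\GG$ is a gerbe over a locally compact group $G$, with a group stack structure that lifts the product of $G$ and multiplies scalars. A right \emph{representation} is a gerbe $\MM$ with a coherent action $(m,g)\mapsto mg$ that multiplies scalars. Left representations and bi-representations are defined likewise. We omit associativity constraints from the notation. The points over $U$ of the stack $\Hom_\GG(\MM,\NN)$ are the equivariant morphisms $U\times\MM\to\NN$.

We write $\Rep^+_{\GG^{op}}$ and $\Rep^+_\GG$ for the 2-categories of right and of left representations lying over a space on which $G$ acts transitively.

These notions agree with those of \cite{BUW}, as we recall in Appendix B. There $\GG$ is written $\langle G,\alpha\rangle$, with $\alpha$ a Segal-Mitchison 3-cocycle. A representation over a space $V$ is a pair $(V,\chi)$, where $\chi$ is a 2-cochain of the action groupoid $V\rtimes G$ whose coboundary is the pullback of $\alpha$. A morphism $(V,\chi)\to(V',\chi')$ is a pair $(f,\gamma)$ with
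\begin{equation}\label{cochain morphism}
f:V\to V'\ \text{ equivariant},\qquad \chi-f^*\chi'=d\gamma .
\end{equation}

\subsection{Homogeneous representations}
Let $\MM$ be a right representation with a global point $m$. We call $\MM$ \emph{homogeneous} if each of its points is locally isomorphic to some $mg$. This does not depend on the choice of $m$. It means that $|\MM|$ is the quotient sheaf $H\backslash G$, where $H$ is the stabilizer of $|m|$.

For a point $h$ of $H$, consider the pairs formed by a lift $\tilde h$ of $h$ to $\GG$ and an isomorphism $\varphi_h:m\tilde h\to m$. Such pairs exist locally. Any two are isomorphic in exactly one way, because scalars act simply transitively on the choices of $\varphi_h$. Hence they glue. By uniqueness, $h\mapsto\tilde h$ is a monoidal functor $H\to\GG$, and $\varphi$ is \emph{multiplicative}, meaning that $\varphi_{hk}=\varphi_k\circ(\varphi_h\tilde k)$.

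\begin{lemma}\label{reciprocity}
Let $\MM$ be a homogeneous representation over a space, with $m$ as above and $H$ abelian, and let $\NN$ be any representation.
\begin{enumerate}
\item Evaluation at $m$ identifies $\Hom_\GG(\MM,\NN)$ with the stack of pairs $(n,\theta)$, where $n$ is a point of $\NN$ and $\theta$ is a multiplicative family of isomorphisms $\theta_h:n\tilde h\to n$, compatible with pullbacks. This stack is a gerbe.
\item Any other such family on $n$ equals $\xi\theta$ for a unique point $\xi$ of $\widehat H$, and $(n,\xi\theta)\cong(n,\theta)$ only if $\xi=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
A morphism $f$ gives the pair $(f(m),f(\varphi))$. Conversely, given $(n,\theta)$, put $f(mg)=ng$. An isomorphism $mg\to mg'$ forces $h=|g||g'|^{-1}$ to lie in $H$, and it is the composite $mg\to m\tilde hg'\to mg'$ for a unique isomorphism $g\to\tilde hg'$. Send it to $ng\to n\tilde hg'\to ng'$. This rule is equivariant, and it respects composition because $\theta$ is multiplicative. Every point of $\MM$ is locally some $mg$, so $f$ extends to $\MM$, uniquely up to unique isomorphism. In the same way, isomorphisms $f\to f'$ correspond to isomorphisms $n\to n'$ carrying $\theta$ to $\theta'$.

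The ratio of two families on $n$ is a continuous map $U\times H\to U(1)$ which is multiplicative in $H$, that is, a point of $\widehat H$. The automorphisms of $n$ are scalars, and they carry each $\theta$ to itself. This gives the remaining claims.
\end{proof}

\section{Pontrjagin duality on multiplicative gerbes}\label{section pontrjagin}

\subsection{The pairing of a bi-representation}
Let $\GG$ and $\hGG$ be any multiplicative gerbes, over groups $G$ and $\widehat G$. Let $\FF$ be a bi-representation over a space, with $\hGG$ acting on the left and $\GG$ on the right. Fix a global point $x$, and let $S\subset G$ and $S'\subset\widehat G$ be the stabilizers of $|x|$.

Given points $\rho$ of $S'$ and $s$ of $S$, choose locally lifts $\tilde\rho$, $\tilde s$ and isomorphisms $u:\tilde\rho x\to x$ and $w:x\tilde s\to x$. The two resulting isomorphisms $\tilde\rho x\tilde s\to x$ differ by a scalar:
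\begin{equation}\label{pairing}
u\circ(\tilde\rho w)=\langle\rho,s\rangle\; w\circ(u\tilde s).
\end{equation}
Each of $u$ and $w$ occurs once on either side, so the scalar does not depend on them. By naturality it does not depend on the lifts. It therefore defines a continuous map $S'\times S\to U(1)$, and composing two instances of \eqref{pairing} shows that this map is a bicharacter.

Let $(x,\theta):\MM\to\FF$ be a morphism as in Lemma \ref{reciprocity}, so that $H\subset S$. With $w=\theta_h$, equation \eqref{pairing} says that $u$ is an isomorphism of pairs
\begin{equation}\label{key}
\tilde\rho\cdot(x,\theta)=(\tilde\rho x,\tilde\rho\theta)\;\cong\;\bigl(x,\ \langle\rho,-\rangle|_H\,\theta\bigr).
\end{equation}

\begin{definition}
The bi-representation $\FF$ is \emph{perfect} if it is homogeneous for each of the two actions, $S$ is elementary, and $\rho\mapsto\langle\rho,-\rangle$ is an isomorphism of topological groups $S'\to\widehat S$.
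\end{definition}

Exchanging left and right only inverts the values of the pairing. By Pontrjagin duality, the definition is therefore symmetric in $\GG$ and $\hGG$.

\subsection{The fibrewise Pontrjagin dual}
Let $\GG=\langle G,\alpha\rangle$, and let $S\to G\to K$ be a central extension with local sections and with $S$ elementary. Let $\FF=(K,\beta)$ be a right representation, and write $f_k$ for the left translation of $K$ by $k$. Assume that
\begin{equation}\label{hypothesis}
\beta-f_k^*\beta\ \text{ is a coboundary for every }k\in K.
\end{equation}
In other words, each $f_k$ lifts to an endomorphism of $\FF$. Every dual pair of \cite{BUW} comes from such data: their condition $[\alpha]\in\Omega(G,S)$ serves to choose $\beta$ with this property \cite[(5.3)]{BUW}. Their \emph{fibrewise Pontrjagin dual} $\langle\widehat G,\widehat\alpha_{(K,\beta)}\rangle$ is the multiplicative gerbe determined by the 2-group
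$$\hGG:=\End_\GG(\FF),$$
which acts on $\FF$ by evaluation.

\begin{proposition}\label{dual}
The stack $\hGG$ is a multiplicative gerbe over a central extension $\widehat S\to\widehat G\to K$, and $\FF$ is a perfect bi-representation of $\hGG$ and $\GG$.
\end{proposition}

\begin{proof}
Choose a global point $x$ over $1\in K$. Since $G\to K$ has local sections, $\FF$ is homogeneous under $\GG$ with stabilizer $S$. By Lemma \ref{reciprocity}, $\hGG$ is the gerbe of pairs $(n,\theta)$. Such a pair covers the left translation by $|n|$, so it is invertible by \eqref{criterion}. Thus $\hGG$ is a group stack, and $\widehat G:=|\hGG|$ has a homomorphism to $K$.

Let $n$ be a point of $\FF$ over $U$. The isomorphisms $n\tilde s\to n$ form a circle bundle over $U\times S$. Composition makes it a family of central extensions of $S$, whose splittings are the possible $\theta$. Each member of the family splits by \eqref{hypothesis}, so $\theta$ exists locally by Lemma \ref{splitting}. Hence $\FF$ is homogeneous under $\hGG$, and by Lemma \ref{reciprocity}(2) the sheaf $\widehat G$ is an $\widehat S$-torsor over $K$. It is therefore a principal $\widehat S$-bundle over $K$, and by the Yoneda lemma a locally compact group.

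Write $\id_\FF=(x,\varphi)$. The stabilizer $S'$ consists of the classes of $(x,\xi\varphi)$, one for each point $\xi$ of $\widehat S$. By \eqref{key}, the class $\rho=\rho\cdot\id_\FF$ corresponds to $\xi=\langle\rho,-\rangle$. So $\FF$ is perfect.

Finally, translating \eqref{pairing} by $g$ shows that the pairing at $xg$ is $\langle\rho,gsg^{-1}\rangle=\langle\rho,s\rangle$. Hence both composites of $\rho$ with $(n,\theta)$ have the class of $(n,\langle\rho,-\rangle\theta)$, and $\widehat S$ is central.
\end{proof}

\section{Failure of Morita equivalence}\label{section counterexamples}

Take $\alpha=0$ and $\beta=0$. Then all the hypotheses of \cite[Thm.~6.3]{BUW} hold. The two cases below are instances of the examples in \cite[\S\S 5.1, 5.2]{BUW}.

\begin{theorem}\label{counterexamples}
The 2-categories $\Rep^+_{\GG^{op}}$ and $\Rep^+_{\hGG}$ are neither equivalent nor anti-equivalent in each of the following cases:
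\begin{enumerate}
\item $G=\integer/4$ and $S$ is its subgroup of order two;
\item $G=S=\integer^2$.
\end{enumerate}
In the second case there is not even a bijection between their equivalence classes of objects.
\end{theorem}

\begin{proof}
(1) The subgroups of $\integer/4$ form a chain, so any two transitive $G$-sets are related by an equivariant map in at least one direction. For $V=H\backslash G$, Shapiro's lemma gives
$$H^2((V\rtimes G)_\bullet,\underline{U(1)})\cong H^2(H,U(1))=0,$$
since $H$ is cyclic. By \eqref{cochain morphism}, every equivariant map lifts to a morphism of representations. Thus any two objects of $\Rep^+_{\GG^{op}}$ are related by a morphism in at least one direction. This property is preserved by equivalences and by anti-equivalences.

On the dual side, the endomorphisms $(f_k,0)$ of $(K,0)$ define a homomorphism $K\to\hGG$. Hence $\widehat G=K\times\widehat S\cong\integer/2\times\integer/2$, and the class of $\hGG$ vanishes on the subgroup $K$. By Shapiro's lemma there is a left representation over $\widehat G/K$. There is also the left representation $\FF$ over $\widehat G/\widehat S$. Neither of the subgroups $K$ and $\widehat S$ contains the other, so there is no equivariant map between these two sets in either direction.

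(2) Each cocycle
$$\chi_t\bigl((a,b),(a',b')\bigr)=e^{2\pi i\,tab'},\qquad 0\le t<1,$$
defines a representation of $\langle\integer^2,0\rangle$ over a point. Coboundaries on an abelian group are symmetric, so no two of these cocycles are cohomologous. Hence $\Rep^+_{\GG^{op}}$ has uncountably many inequivalent objects.

The dual group is $\widehat G=U(1)^2$. Its transitive spaces are the quotients $V=\widehat G/H$, and it has countably many closed subgroups $H$. Two representations over $V$ differ by a 2-cocycle, and they are equivalent if it is a coboundary. Cohomology with coefficients in $\underline\real$ vanishes in positive degrees, by averaging over $\widehat G$. The sequence $\integer\to\real\to U(1)$ therefore gives
$$H^2((\widehat G\ltimes V)_\bullet,\underline{U(1)})\cong H^3(E\widehat G\times_{\widehat G}V,\integer)\cong H^3(BH,\integer),$$
which is finitely generated. So $\Rep^+_{\hGG}$ has only countably many inequivalent objects.
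\end{proof}

The first example does not conflict with the theory of fusion categories, where a module functor need not come from an equivariant map. The second shows that adding non-invertible morphisms of that kind would not save the statement for general $S$.

The next observation shows that one must also reverse the morphisms in order to relate different groups.

\begin{proposition}
If there is a covariant equivalence $\Rep^+_{\GG^{op}}\simeq\Rep^+_{\hGG}$, then $G$ and $\widehat G$ are isomorphic as abstract groups.
\end{proposition}

\begin{proof}
The canonical representation $\GG$ maps to every transitive $\MM$, by $g\mapsto mg$. Suppose that there is also a morphism $f:\MM\to\GG$, and choose $m$ with $|f(m)|=1$. Then $g\mapsto|m|g$ is inverse to $|f|$, so $\MM\simeq\GG$ by \eqref{criterion}. Thus $\GG$ is, up to equivalence, the only object that maps to all objects. The isomorphism classes of its endomorphisms form the group $G$. The same argument on the other side gives $\widehat G^{op}\cong\widehat G$.
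\end{proof}

\section{Morita duality for fibrewise Pontrjagin dual multiplicative gerbes}\label{section morita}

Let $\FF$ be a perfect bi-representation of $\hGG$ and $\GG$, with global point $x$, and identify $S'$ with $\widehat S$. By Proposition \ref{dual} this covers every fibrewise Pontrjagin dual pair. For a right representation $\MM$ of $\GG$ and a left representation $\NN$ of $\hGG$, put
$$\MM^\vee:=\Hom_\GG(\MM,\FF),\qquad \NN^\vee:=\Hom_{\hGG}(\NN,\FF).$$
The remaining action on $\FF$ gives a left action of $\hGG$ on $\MM^\vee$ and a right action of $\GG$ on $\NN^\vee$. These are the contravariant functors of \cite[(6.5)]{BUW}.

Denote by
$$\Rep^\FF_{\GG^{op}}\subset\Rep^+_{\GG^{op}}\qquad\text{and}\qquad\Rep^\FF_{\hGG}\subset\Rep^+_{\hGG}$$
the full sub-2-categories of objects that admit a morphism to $\FF$. Every other object has an empty dual, so these are the largest possible domains for a duality.

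\subsection{The dual of a representation}
Let $\MM$ be transitive and let $f:\MM\to\FF$ be a morphism. The equivariant map $|f|$ is onto, so there is a global point $m$ with $f(m)\cong x$. The stabilizer $H$ of $|m|$ is a closed subgroup of $S$.

\begin{lemma}\label{annihilator}
The representations $\MM$ and $\MM^\vee$ are homogeneous, and the class of $f$ in $|\MM^\vee|$ has stabilizer $H^\perp$. In particular $\MM^\vee$ lies over the space $\widehat G/H^\perp$.
\end{lemma}

\begin{proof}
Since $\FF$ is homogeneous, every point of $|\MM|$ can locally be moved by $G$ into the fibre of $|f|$ over $|x|$. This fibre is locally compact, and the $\sigma$-compact group $S$ acts transitively on it. By the open mapping theorem \cite[\S 2.6]{Fol} it is homeomorphic to $S/H$. The local sections in \eqref{sections} now show that $\MM$ is homogeneous.

Lemma \ref{reciprocity} therefore applies, and we may write $f=(x,\theta)$. Take any point $(n,\theta')$ of $\MM^\vee$. Since $\FF$ is homogeneous under $\hGG$, we can locally move this point to one with $n=x$. It then has the form $(x,\xi\theta)$ for a point $\xi$ of $\widehat H$. By \eqref{sections}, $\xi$ is locally the restriction of a point $\rho$ of $\widehat S$, and \eqref{key} gives $(x,\xi\theta)\cong\tilde\rho\cdot f$. So $\MM^\vee$ is homogeneous.

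A point of $\widehat G$ that fixes the class of $f$ fixes $|x|$, so it is a point $\rho$ of $\widehat S$. By \eqref{key} and Lemma \ref{reciprocity}(2), such a $\rho$ fixes the class of $f$ exactly when $\rho|_H=1$. Thus $|\MM^\vee|$ is the quotient sheaf $\widehat G/H^\perp$. This sheaf is the coset space, because $\widehat G\to|\FF|$ and $\widehat S\to\widehat S/H^\perp$ have local sections. As a coset space of a locally compact group, it is locally compact and paracompact.
\end{proof}

\subsection{Morita duality}
We can now prove the corrected form of \cite[Thm.~6.3]{BUW}.

\begin{theorem}\label{duality}
Let $\GG$ and $\hGG$ be fibrewise Pontrjagin dual multiplicative gerbes, or more generally let $\FF$ be any perfect bi-representation. Then $\MM\mapsto\MM^\vee$ and $\NN\mapsto\NN^\vee$ are mutually inverse anti-equivalences of 2-categories
$$\bigl(\Rep^\FF_{\GG^{op}}\bigr)^{op}\simeq\Rep^\FF_{\hGG}.$$
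\end{theorem}

\begin{proof}
Take $\MM$, $f$, $m$ and $H$ as above. By Lemma \ref{annihilator}, $\MM^\vee$ is transitive. Evaluation at $m$ is a morphism $\ev_m:\MM^\vee\to\FF$ of left representations, with $\ev_m(f)\cong x$. So $\MM^\vee$ belongs to $\Rep^\FF_{\hGG}$.

Now apply the lemma with the sides exchanged, to $\MM^\vee$ with the morphism $\ev_m$ and the global point $f$. It says that $\MM^{\vee\vee}$ is homogeneous and that the class of $\ev_m$ has stabilizer $H^{\perp\perp}=H$. The evaluation morphism
$$\eta_\MM:\MM\to\MM^{\vee\vee},\qquad m'\mapsto\ev_{m'},$$
is equivariant and pseudonatural in $\MM$. It sends $m$ to $\ev_m$, so it covers the identity of $H\backslash G$. By \eqref{criterion} it is an equivalence. By symmetry, so is $\eta_\NN:\NN\to\NN^{\vee\vee}$ for every $\NN$ in $\Rep^\FF_{\hGG}$.
\end{proof}

Both functors act on families of morphisms over any test space, and $\eta$ is natural for such families. The duality therefore also identifies the stacks $\Hom_\GG(\MM_1,\MM_2)$ and $\Hom_{\hGG}(\MM_2^\vee,\MM_1^\vee)$.

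\begin{example}
Let $G=S$ be one of $\integer/n$, $\integer$, $\real$ or $U(1)$, and let $\alpha=0$ and $\beta=0$. This list is closed under duals and closed subgroups, and every central extension of one of its members by $U(1)$ splits. Transitive representations are homogeneous by the open mapping theorem, so by Lemma \ref{reciprocity} they all map to $\FF$. In these cases Theorem \ref{duality} is an anti-equivalence on the whole of $\Rep^+$. For $G=\real$ it exchanges the circles $\real/r\integer$ and $\real/r^{-1}\integer$.
\end{example}

\subsection{The double dual}
The case $H=1$ is \cite[Thm.~6.2]{BUW}. We write endomorphisms of left representations on the right.

\begin{theorem}\label{double dual}
The right action on $\FF$ defines an equivalence of 2-groups
$$\Psi:\GG\to\End_{\hGG}(\FF),\qquad g\mapsto(y\mapsto yg).$$
Likewise, the left action defines an equivalence $\hGG\to\End_\GG(\FF)$.
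\end{theorem}

\begin{proof}
The canonical representation $\GG$ maps to $\FF$ by $g\mapsto xg$. Evaluation at the unit identifies $\GG^\vee$ with $\FF$, and it turns the equivalence $\eta_\GG$ into the monoidal functor $\Psi$. The second claim follows by symmetry.
\end{proof}

\subsection{Equivalence of centers}
The center $\ZZ(\GG)=\End_{\GG-\GG}(\GG)$ is taken in stacks, so that all its data are continuous. Evaluation at the unit describes its points as the points $z$ of $\GG$ together with isomorphisms $gz\cong zg$ that are natural and multiplicative in $g$. We recover \cite[Thm.~6.4]{BUW}.

\begin{theorem}
There are monoidal equivalences
$$\ZZ(\GG)\simeq\End_{\hGG-\GG}(\FF)\simeq\ZZ(\hGG).$$
\end{theorem}

\begin{proof}
An endomorphism of the bi-representation $\FF$ is a point $T$ of $\End_{\hGG}(\FF)$ together with isomorphisms $\Psi(g)T\cong T\Psi(g)$ that are natural and multiplicative in $g$. Since $\Psi$ is a monoidal equivalence, these data amount to a point of $\ZZ(\GG)$. Exchanging the sides gives the second equivalence. The two identifications use opposite orders of composition, and the braiding of the center identifies the two orders.
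\end{proof}

\section{Appendix A: Families of central extensions}

The following lemma was used in Proposition \ref{dual}. It is an instance of the vanishing of Ext sheaves studied by Bunke, Schick, Spitzweck and Thom \cite{BSST}. We give a direct proof by the usual averaging argument.

\begin{lemma}\label{splitting}
Let $S$ be elementary and let $U$ be locally compact. Let $E\to U\times S$ be a principal $U(1)$-bundle with a continuous product over $U$ that makes each $E_u$ a central extension of $S$ by $U(1)$. If every $E_u$ splits, then every $u_0\in U$ has a neighbourhood with a continuous family of splittings.
\end{lemma}

\begin{proof}
All the groups $E_u$ are abelian. Fix a splitting $t$ of $E_{u_0}$ and a discrete subgroup $\Lambda\cong\integer^r$ of $S$ with compact quotient. Extend the values of $t$ on a basis of $\Lambda$ continuously to a neighbourhood of $u_0$. They generate splittings over $\Lambda$. Dividing by these gives a family of extensions of $S/\Lambda$, split at $u_0$ by $t$, whose splittings pull back to splittings of $E$. So we may assume that $S$ is compact, using only the splitting at $u_0$.

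After shrinking $U$, Tietze's theorem and compactness extend $t$ to a continuous section $\sigma$ over $U\times S$. Shrinking again, we have
$$\sigma_u(s)\sigma_u(s')=e^{2\pi i\,b_u(s,s')}\sigma_u(ss')$$
with $b$ real, continuous and $|b|<1/4$. The coboundary of $b_u$ takes integer values of absolute value less than $1$, so it vanishes. Put $a_u(s)=\int_Sb_u(s,s')\,ds'$, with the normalized Haar measure. Integrating the cocycle identity in its last variable gives $b_u(s,s')=a_u(s)+a_u(s')-a_u(ss')$. Hence $e^{-2\pi i\,a_u}\sigma_u$ is a continuous family of splittings.
\end{proof}

\section{Appendix B: Segal-Mitchison gerbes as stacks}

Let $A=U(1)$, and let $\CC^q$ be the sheaf of continuous maps into Segal's contractible group $EB^qA$ \cite{Seg}. The complex $(\CC^*,\partial)$ resolves $\underline A$, because the maps $EB^qA\to B^{q+1}A$ have local sections. Its terms are soft on paracompact spaces, because the groups $EB^qA$ are contractible. The Segal-Mitchison complex $\CC^*(V)$ of a space $V$ thus computes the sheaf cohomology $H^*(V,\underline A)$.

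A Segal-Mitchison gerbe is a space $V$ with a cocycle $\chi\in\CC^2(V)$. We associate to it the stackification of the following groupoids. An object over $U$ is a pair $(v,c)$ with $v:U\to V$, $c\in\CC^1(U)$ and $\partial c=v^*\chi$. An arrow $(v,c)\to(v,c')$ is an element $e\in\CC^0(U)$ with $\partial e=c'-c$. The result is a gerbe over $V$ with class $[\chi]$. A morphism $(f,\gamma)$ with $\chi-f^*\chi'=\partial\gamma$ acts by $(v,c)\mapsto(fv,c-v^*\gamma)$. Cochains of degree zero give natural transformations, and addition of cochains gives the tensor product.

Gerbes over $V$ are classified by $H^2(V,\underline A)$. The isomorphism classes of morphisms over $V$ between two equivalent gerbes form a torsor under $H^1(V,\underline A)$, and each such morphism has automorphism group $H^0(V,\underline A)$; see \cite[Ch.~IV]{Gir} or \cite[\S 5.2]{Bry}. The cochain model has the same three properties by definition, and the construction above matches them. A morphism over a map $f$ is, in both models, a morphism into the pullback along $f$. The construction is therefore an equivalence of monoidal 2-categories.

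The cochain equations of \cite[\S\S 3, 4]{BUW} spell out weak monoids, weak modules and their morphisms in this monoidal 2-category, so they correspond to the notions of \S\ref{section representations}. Units impose no further condition, since cochains can be normalized. Finally, the spaces of morphisms and 2-morphisms in \cite{BUW} carry the compact-open topology. By the exponential law, a map from a test space $U$ into them is a family parametrized by $U$. Hence the topological groupoids $\Hom$ and $\End$ of \cite{BUW} present the stacks with the same names used here.

\end{document}
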